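\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\mathsf O}
\newcommand{\tT}{\mathsf T}
\newcommand{\tD}{\mathsf D}

\title[Sets of $57$ equiangular lines in dimension $18$]{The classification of sets of $57$ equiangular lines in dimension $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sets of $57$ equiangular lines in dimension $18$ were constructed by Lin et~al.\ in an overlattice of $A_9\oplus A_9\oplus A_1$, and by Munemasa et~al.\ in an overlattice of $A_5^3\oplus A_1^4$.
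Djaljapayan et~al.\ recently showed that $57$ cannot be exceeded.
We prove that the two constructions give all sets of $57$ equiangular lines in dimension $18$.
Consequently, the strongly maximal ones are exactly those from the first lattice.
Their number up to isometry, previously bounded below by $246896$, lies between $5.41772\cdot10^{12}$ and $5.41777\cdot10^{12}$.
\end{abstract}
\maketitle

\section{Introduction}
Lines through the origin of a Euclidean space are called \emph{equiangular} if all pairs of them meet at one angle.
Write $N(d)$ for the largest number of such lines in dimension $d$.
For $d\le17$, the determination of $N(d)$ was completed in~\cite{GSY1,GSY2}; see~\cite{LS} for the classical results.
In dimension $18$, the lower bound was raised to $54$ in~\cite{Sz}, to $56$ in~\cite{LY} and to $57$ in~\cite{GSY2}, while the upper bound was lowered to $59$ in~\cite{GS}.
In a recent preprint, Djaljapayan, Liao and Yu~\cite{DLY} gave a computer-assisted proof that $N(18)=57$.
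This leaves the problem of finding all sets which attain the maximum.

Two families are known.
Lin, Munemasa, Taniguchi and Yoshino~\cite{LMTY} showed that an overlattice $\Lambda$ of $A_9\oplus A_9\oplus A_1$ yields at least $246896$ non-isometric sets of $57$ lines.
They also showed that these sets are \emph{strongly maximal}, meaning that no line can be added even in a space of larger dimension.
Munemasa, Sz\"oll\H{o}si and Yoshino~\cite{MSY} found a second family in an overlattice $\Lambda'$ of $A_5^3\oplus A_1^4$, and showed that its members are not strongly maximal.
They report that an extensive random search produced nothing else.

In this paper, we prove that nothing else exists.
The two lattices and the notion of an affine equiangular set are recalled in Section~\ref{sec:aes}.

\begin{thm}\label{thm:main}
Up to isometry, every set of $57$ equiangular lines in dimension $18$ is induced by an affine equiangular set in $\Lambda$ or in $\Lambda'$.
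It is strongly maximal if and only if it is induced by one in $\Lambda$.
\end{thm}

Both families are described combinatorially in~\cite{LMTY,MSY}, so this is a complete classification.
With the enumeration of symmetric Latin squares by McKay and Wanless~\cite{MW}, it gives the following.

\begin{cor}\label{cor:main}
Up to isometry, the number $n$ of strongly maximal sets of $57$ equiangular lines in dimension $18$ satisfies
\[5417720663040\le n\le5417762092128.\]
There are fewer than $2\cdot10^{10}$ other sets of $57$ equiangular lines in dimension $18$.
\end{cor}

Our main tool is an embedding into a Niemeier lattice, an idea which we take from~\cite{DLY}.
A related use of odd unimodular lattices in dimension $20$ is announced in~\cite{GPZ}.
In~\cite{DLY}, the lines are placed orthogonally to a vector of norm $6$ and a copy of $A_2$.
We place them orthogonally to three roots, one of which is the switching root of Cao et~al.~\cite{CKMY}.
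With this choice, a trace inequality of a kind also used in~\cite{DLY} leaves only thirteen cases.
In each case we split the lines according to cosets of the root sublattice, as in~\cite{LMTY,MSY}.
No new computer calculation is involved, although some of the results we quote were obtained by computer.

The paper is arranged as follows.
Section~\ref{sec:aes} contains definitions and the trace inequality.
Section~\ref{sec:N} lists the thirteen cases, and Section~\ref{sec:block} bounds the number of lines in one coset.
The nine cases of Coxeter number at least $5$, which produce $\Lambda$ and $\Lambda'$, are treated in Section~\ref{sec:large}.
The other four are excluded in Sections~\ref{sec:A3}--\ref{sec:A1}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:final}.

\section{Sets of $57$ equiangular lines and affine equiangular sets}\label{sec:aes}
In this section, we fix notation and collect the facts that do not depend on a lattice.
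The \emph{norm} of $x$ is $(x,x)$, and a \emph{root} is a vector of norm $2$.
Let $\alpha_n=\frac1{n+1}(1,\dots,1,-n)\in A_n^*$.

\begin{dfn}[\cite{LMTY,MSY}]
An \emph{affine equiangular set} with respect to a root $r$ is a set of vectors $u$ of norm $3$ with $(u,r)=1$, whose mutual inner products are $0$ or $1$.
It \emph{induces} the lines $\R(u-r/2)$.
Let $\Lambda$ be generated by $A_9\oplus A_9\oplus A_1$ and $(\alpha_9,2\alpha_9,\alpha_1)$.
Let $\Lambda'$ be generated by $A_5^3\oplus A_1^4$ and
\begin{gather*}
(\alpha_5,\alpha_5,\alpha_5,0,0,0,\alpha_1),\qquad(3\alpha_5,0,0,0,\alpha_1,\alpha_1,\alpha_1),\\
(0,3\alpha_5,0,\alpha_1,0,\alpha_1,\alpha_1),\qquad(0,0,3\alpha_5,\alpha_1,\alpha_1,0,\alpha_1).
\end{gather*}
In both lattices, $r$ is the root $2\alpha_1$ of the last summand.
\end{dfn}

Any $57$ equiangular lines in dimension $18$ span the space and have common angle $\arccos(1/5)$.
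This follows from the bounds in~\cite{LS}; see~\cite[Lemma~2.2]{DLY}.
We fix such lines and represent them by a set $X$ of vectors of norm $5/2$ with mutual inner products $\pm1/2$.
Members of $X$ are freely replaced by their negatives.
Let $V$ be the span of $X$.

\begin{lem}\label{lem:small}
Any five members of $X$ are linearly independent.
Six members are dependent only if, for suitable signs, they form a \emph{simplex}: their sum is $0$ and their mutual inner products are $-1/2$.
A subspace of dimension $6,7,8,9,10,14,17$ contains at most $7,9,10,12,16,28,48$ members of $X$, respectively.
In particular, a vector orthogonal to all but at most eight members of $X$ is orthogonal to $V$.
\end{lem}
\begin{proof}
The first two assertions follow from diagonal dominance of the Gram matrix.
The numbers are the known maxima for the angle $\arccos(1/5)$; see~\cite{LS,GKMS,GSY1,GSY2}.
\end{proof}

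\begin{lem}\label{lem:trace}
Let $z_1,\dots,z_k$, $k\le18$, be vectors in a Euclidean space containing $V$, such that $(z_j,w)=\pm1/2$ for all $j$ and all $w\in X$.
Let $c_j>0$ and $\Theta=\sum c_jz_jz_j^\top$. Then
\[\frac{57}4\sum c_j-\frac{95}{12}\tr\Theta\le\sqrt{\frac{209}8\Bigl(\tr\Theta^2-\frac{(\tr\Theta)^2}{18}\Bigr)}.\]
In particular, every $z_j$ has norm greater than $1$.
\end{lem}
\begin{proof}
The operator $\Phi=\sum_{w\in X}ww^\top$ has $\tr\Phi=285/2$ and $\tr\Phi^2=4617/4$.
Hence its nonzero eigenvalues $\phi_1\ge\dots\ge\phi_{18}$ have mean $95/12$ and satisfy $\sum(\phi_i-95/12)^2=209/8$.
If $\theta_1\ge\dots\ge\theta_{18}$ are the largest eigenvalues of $\Theta$, von Neumann's trace inequality gives $\frac{57}4\sum c_j=\tr\Theta\Phi\le\sum\theta_i\phi_i$.
Subtract the means and apply the Cauchy--Schwarz inequality.
The last assertion is the case $k=1$.
\end{proof}

\section{Embedding into a Niemeier lattice}\label{sec:N}
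In this section, we reduce Theorem~\ref{thm:main} to thirteen cases.
We use the list of Niemeier lattices and their glue codes in~\cite[Chapter~16]{CS}.
A \emph{component} is an irreducible component of the root system.

Take mutually orthogonal roots $r_1,r_2,r_3$ orthogonal to $V$, and put $h=r_1+r_2+r_3$.
The vectors $w+h/2$ with $w\in X$ have norm $4$, and together with the $r_i$ they generate an even lattice $E$ of rank $21$.

\begin{lem}\label{lem:embed}
The lattice $E$ is contained in a Niemeier lattice $M$.
Let $Y$ be the three-dimensional orthogonal complement of $E$ in $\R M$.
We can choose $M$ so that
\begin{equation}\label{eq:unit}
\text{if $r_1,r_2,r_3$ lie in three different components, then $Y\cap\Q M$ has no vector of norm $1$.}
\end{equation}
\end{lem}
\begin{proof}
The first assertion is standard, and we follow~\cite[Lemma~1.2]{DLY}.
A positive definite rational form in at least four variables represents every positive rational, so $E$ embeds in $\Q U$, where $U=E_8^3$.
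For any even lattice $E'\subset\Q U$, the lattice $E'+\{u\in U:(u,E')\subset\Z\}$ is even and unimodular.
Taking $E'=E$ gives $M$.
If $Y$ contains a rational vector $e$ of norm $1$, take instead $E'=E+\Z(e+(r_1+r_2)/2)$.
The new generator is a root which joins $r_1$ to $r_2$.
\end{proof}

\begin{lem}\label{lem:roots}
Let $\rho\ne\pm r_1,\pm r_2,\pm r_3$ be a root of $M$ which is non-orthogonal to exactly $k$ of the $r_i$.
Then $k\le2$.
If $k=2$, then $\rho\perp V$.
If $k=1$, then $(\rho,w)=\pm1/2$ for all $w\in X$.
Moreover, $w+h/2$ is not in the root sublattice of $M$ for any $w\in X$.
\end{lem}
\begin{proof}
The projection $z$ of $\rho$ to $\{r_1,r_2,r_3\}^\perp$ has norm $2-k/2$, and $(z,w)\in k/2+\Z$.
If $k=3$, then $(z,w)=\pm1/2$ by the Cauchy--Schwarz inequality, contrary to Lemma~\ref{lem:trace}.
If $k=2$, we may assume $(z,w)\in\{0,1\}$ for all $w$.
The vectors $w-z$ with $(z,w)=1$ have norm $3/2$ and mutual inner products at most $-1/2$, so there are at most four of them.
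Hence $z\perp V$ by Lemma~\ref{lem:small}.
If $k=1$, we may assume $\rho=z+r_1/2$.
If $(z,w)=3/2$, then $w+h/2-\rho$ is a root with $k=2$ which is not orthogonal to $w$, and this is impossible.

A vector of norm $4$ in a root lattice is a sum of two orthogonal roots.
If $w+h/2$ is such a sum, then one summand $\rho$ has $(\rho,h)\ge2$ and $(\rho,w+h/2)=2$.
So $\rho\neq r_i$, $k=2$ and $(\rho,w)=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cases}
The root system of $M$ and the position of the $r_i$ are as in one of the rows of Table~\ref{tab}.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:trace} to roots with $k=1$, after subtracting vectors known to be orthogonal to $V$.
Suppose that a component of Coxeter number $c$ contains exactly one $r_i$.
It has $2c-4$ roots $\rho$ with $(\rho,r_i)=1$.
If $c\ge5$, three of the vectors $\rho-r_i/2$ have norm $3/2$ and mutual inner products $\pm1/2$; call them a \emph{triad}.
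Recall that all components of $M$ have the same Coxeter number.

Suppose that the $r_i$ lie in three components.
If $c\ge5$, three triads give $(\sum c_j,\tr\Theta,\tr\Theta^2)=(9,27/2,99/4)$, which violates Lemma~\ref{lem:trace}.
This leaves Cases 11--13.

Suppose that a component $A_n$ contains exactly $m\ge2$ of the $r_i$, say $r_i=e_{2i-1}-e_{2i}$.
By Lemma~\ref{lem:roots}, $V\perp e_a-e_b$ for $a,b\le2m$, so we may use $z_j=e_j-\frac1{2m}(e_1+\dots+e_{2m})$ for $j>2m$.
If $m=2$ and $n\ge5$, then $z_5,z_6$ with weight $3$ and a triad with weight $1$ give $(9,12,75/2)$.
If $m=3$ and $n\ge7$, then $z_7,z_8$ give $(2,7/3,25/9)$.
Both violate Lemma~\ref{lem:trace}.
This leaves Cases 5, 6, 9 and 10.

Suppose that a component of type $D$ or $E$ contains $r_1,r_2$ but not $r_3$.
Either it is $D_n$ and the pair is $e_1\pm e_2$, or the pair is $e_1+e_2,e_3+e_4$ in a subsystem $D_5$.
In the first case, $e_3,\dots,e_n\in Y$, so $n\le5$, and we have Cases 3, 4, 7 and 8.
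In the second case, $V\perp e_1,\dots,e_4$, and the root $e_1+e_5$ gives $(e_5,w)=\pm1/2$, contrary to Lemma~\ref{lem:trace}.

Finally, suppose that a component of type $D$ or $E$ contains all three $r_i$.
They do not lie in a subsystem $D_4$, since that would give a root with $k=3$.
One remaining possibility is the triple in $E_7$ whose orthogonal complement is $D_4$.
There the roots with $k=2$ span $\R E_7$, which is impossible as $\dim V=18$.
The other possibility is $e_1+e_2,e_3+e_4,e_5+e_6$ in $D_n$.
If $n\ge7$, then $e_7$ contradicts Lemma~\ref{lem:trace} as above.
This leaves Cases 1 and 2.
\end{proof}

By Lemma~\ref{lem:roots}, each $w+h/2$ is a shortest vector in a nonzero coset of the root sublattice.

\begin{dfn}
The \emph{block} of such a coset is the set of vectors $x-h/2$, where $x$ runs over the vectors of norm $4$ in the coset with $(x,r_1)=(x,r_2)=(x,r_3)=1$.
We identify a block with its negative.
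In numerical statements, the name of a block stands for the number of members of $X$ in it.
These numbers add up to $57$, and we call their sum the \emph{total}.
\end{dfn}

Let $J_{n,k}$ be the set of shortest vectors of $k\alpha_{n-1}+A_{n-1}$ or its negative, indexed by the $k$-subsets of an $n$-set, and let $\Delta_n=J_{n,1}$.
Let $H_n$ be the set of shortest vectors in a half-spin coset of $D_n$.
Let $C_k=\{\pm e_1,\dots,\pm e_k\}$, and call the pairs $\pm e_j$ its \emph{axes}.
Note that $J_{4,2}\cong C_3$.
Each block is a constant vector plus a sum of such sets, all lying in mutually orthogonal spaces.
Table~\ref{tab} lists the blocks, as read off from the words of norm $4$ in the glue codes.
Superscripts label components, and the constant vectors are omitted.

\begin{table}[ht]
\caption{The thirteen cases. The third column gives the component containing two or three of the $r_i$, if there is one.}\label{tab}
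\small
\begin{tabular}{rlll}
 & root system & position & blocks\\\hline
1 & $A_9^2D_6$ & three in $D_6$ & $\Delta_{10}+J_{10,2}$, \ $J_{10,5}$\\
2 & $D_6^4$ & three in $D_6$ & $C_6+H_6$ (three times)\\
3 & $A_7^2D_5^2$ & two in $D_5$, $r_3\in A_7$ & $\Delta_8+H_5$, \ $\Delta_6+J_{8,2}$, \ $C_5+J_{6,3}$\\
4 & $A_7^2D_5^2$ & two in $D_5$, $r_3\notin A_7$ & $\Delta_4+\Delta_8+\Delta_8$, \ $\Delta_2+J_{8,4}$ (twice)\\
5 & $A_6^4$ & three in $A_6$ & $P_i=\Delta_7^i+J_{7,2}^{i+1}$ ($i\in\Z/3$)\\
6 & $A_5^4D_4$ & three in $A_5$ & $L=\Delta_6^1+\Delta_6^2+\Delta_6^3$, \ $F_i=C_4+J_{6,3}^i$ ($i=1,2,3$)\\
7 & $A_5^4D_4$ & two in $D_4$ & $P_i=\Delta_6^2+J_{6,2}^i$ ($i=3,4$),\\
 &&& $Q=\Delta_4^1+\Delta_6^3+\Delta_6^4$, \ $R=C_3^1+J_{6,3}^2$\\
8 & $D_4^6$ & two in $D_4$ & $\Delta_2+C_4^i+C_4^j$ ($1\le i<j\le4$)\\
9 & $A_4^6$ & two in $A_4$ & $P_i=\Delta_5^i+J_{5,2}^{i+1}$ ($i=1,\dots,4$, cyclically),\\
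 &&& $Q_i=\Delta_3^0+\Delta_5^i+\Delta_5^{i+2}$ ($i=1,2$)\\
10 & $A_3^8$ & two in $A_3$ & see Section~\ref{sec:A3}\\
11 & $A_3^8$ & none & see Section~\ref{sec:A3}\\
12 & $A_2^{12}$ & none & see Section~\ref{sec:A2}\\
13 & $A_1^{24}$ & none & see Section~\ref{sec:A1}
\end{tabular}
\end{table}

From now on we replace $Y$ by its subspace orthogonal to the roots with $k=2$.
Then $\dim Y=1$ in Cases 5--8, $\dim Y=2$ in Cases 9 and 10, and $\dim Y=3$ in Cases 11--13.
We regard $y\in Y$ as the linear function $y(x)=(y,x)$, which vanishes on $X$.
Let $\pi$ be the orthogonal projection to $Y$.
The \emph{rank} of a block or a component is the dimension of the span of its image under $\pi$.

For a component $i$ of type $A$, let $y_i$ be the list of values of $y$ on $\Delta_n^i$.
Its entries have sum $0$, and its \emph{type} is the list of their multiplicities.
Two such lists are \emph{opposite} if one is a rearrangement of the negative of the other.
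A \emph{generic} vector of a subspace of $Y$ is one which satisfies none of the finitely many linear relations under consideration, except those valid on the whole subspace.

\section{Equiangular lines in one block}\label{sec:block}
In this section, we bound the number of members of $X$ in a block.
Two members never differ by a root.
Hence the members in $\Delta_a+J_{n,2}$ form a proper colouring of some edges of $K_n$ with $a$ colours, and $y$ takes the same value on all edges of one colour.
Also, the coordinate of a member in a summand $\Delta_n$ is determined by its other coordinates.
This gives the following rule, which we use constantly:
\begin{equation}\label{eq:rule}
\text{if $y\in Y$ vanishes on $\Delta_n$, the block $\Delta_n+B$ has at most $|\{x\in B:y(x)=0\}|$ members.}
\end{equation}

\begin{lem}\label{lem:fold}
Consider a block $C_k+\Sigma$, where $\Sigma=-\Sigma$ consists of vectors of norm $3/2$, and write its members as $e_j+s$.
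Each axis carries at most four members, and only two if it carries an \emph{antipodal pair} $e_j\pm s$.
Each pair $\pm s$ occurs on at most one axis.
Hence, if $l$ pairs $\pm s$ occur and there are $q$ antipodal pairs, the block has at most $\min\{l+q,4k-2q\}$ members.
\end{lem}
\begin{proof}
We have $(s,s')\le-1/2$ on one axis, and $(s,s')=\pm1/2$ on different axes.
\end{proof}

\begin{lem}\label{lem:pair}
Let $F=\Delta_2+C_k+C_k$, where $\Delta_2=\{\pm\e\}$.
If $k=4$, then $F\le10$, and $F\le9$ unless the rank is $0$.
If $k=3$, then $F\le8,6,5$ when the rank is $0,1,2$, respectively.
\end{lem}
\begin{proof}
View a member $\e+e+e'$ as an edge $ee'$ of a bipartite graph on $4k$ vertices.
No edge is the negative of another, and each nontrivial connected component is an edge or a \emph{cherry}, that is, a path of length $2$ whose ends form an axis.
If there are $b$ cherries, then $2F-b\le4k$ and $2b\le F$.
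Thus $F\le8k/3$.
Now let $y\in Y$ be nonzero on $F$.

Suppose $y(\e)\ne0$.
The ends of a cherry have value $0$ and its centre has value $-y(\e)$, so $b\le k$.
If every vertex were covered, summing the relations over the connected components would give $y(\e)=0$.
The only case left which exceeds the claimed bound is $k=b=3$, $F=7$.
There all vertices outside the cherries have value $y(\e)$, and no further edge is possible.

Suppose $y(\e)=0$, and let $y$ be nonzero on $n\ge1$ axes.
These axes carry at most $n$ edges, and at most $n-1$ if $n\le3$.
The other axes carry at most $\lfloor4(2k-n)/3\rfloor$ edges.
The sum is at most $9$ for $k=4$, and at most $6$ for $k=3$.

Finally, a simplex in $F$ would contain three vectors $\e+e+e'$ with mutual inner products $-1/2$.
Each two of them would be opposite in one coordinate and orthogonal in the other, which is impossible.
So six members span dimension $6$, and this gives the bound for rank $2$.
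\end{proof}

\begin{lem}\label{lem:rect}
Let $Q=\Delta_a+\Delta_n^i+\Delta_n^j$, and let $y\in Y$ with $y_i,y_j\ne0$.
Then $Q\le13$ if $(a,n)=(3,5)$, and $Q\le21$ if $(a,n)=(4,6)$.
\end{lem}
\begin{proof}
The members form $a$ disjoint matchings between the entries of $y_i$ and $y_j$.
Each matching has constant sum, and this sum is $0$ if the matching is perfect.
If the bound fails, two matchings are perfect, so $y_i,y_j$ are opposite and every entry is repeated.
For the types $(3,2)$, $(4,2)$, $(3,3)$, $(2,2,2)$, there are $13,20,18,12$ pairs with sum $0$, and a matching with nonzero sum has at most $2,2,3,4$ edges.
This gives $Q\le13,20,21,20$.
\end{proof}

\section{Niemeier lattices of Coxeter number at least $5$}\label{sec:large}
In this section, we treat Cases 1--9.

\begin{lem}\label{lem:1-4}
In Case 1, the lines are induced by an affine equiangular set in $\Lambda$.
Cases 2, 3 and 4 do not occur.
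\end{lem}
\begin{proof}
In Case 1, up to an automorphism of $A_9\oplus A_9$, the blocks lie in the cosets of $(\alpha_9,2\alpha_9)$ and $(5\alpha_9,0)$.
Thus $\{w+r/2:w\in X\}\subset\Lambda$.
In Case 2, each block has at most $\min\{16+q,24-2q\}\le18$ members.
In Case 3, the total is at most $16+24+16$, and in Case 4 it is at most $32+10+10$.
Here the blocks $C_5+J_{6,3}$ and $\Delta_2+J_{8,4}$ span dimensions $10$ and $8$, and are bounded by Lemma~\ref{lem:small}.
\end{proof}

In the next four lemmas, $y$ spans $Y$.

\begin{lem}
Case 5 does not occur.
\end{lem}
\begin{proof}
We first show that $P_i\le18$ if $y_{i+1}\ne0$.
Otherwise five colours are matchings with three edges.
If such a matching has edge sum $\sigma$, the vertex it misses has value $-3\sigma$.
If the five sums are equal, then $y_{i+1}$ has type $(6,1)$ and $P_i\le17$.
If two sums differ, comparing values along the alternating path between the two missed vertices shows that the path has length $6$.
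So the values form two nonconstant arithmetic progressions, and none occurs three times.
Then no two of the matchings miss the same vertex, since their union would be a hexagon with alternating values.
Each matching pairs its largest value with its smallest.
Hence it misses a unique maximum, or a unique minimum, or a vertex of value $-3(\max y_{i+1}+\min y_{i+1})$.
This allows only four matchings, a contradiction.

If $y_{i+1}=0\ne y_i$, at most six colours occur and $P_i\le18$.
If $y_i=0\ne y_{i+1}$, all edges have the same sum and $P_i\le15$.
Some $y_i$ is nonzero, since otherwise $y$ is a nonzero constant on each block.
So the total is at most $3\cdot18$ or $15+18+21$.
\end{proof}

\begin{lem}\label{lem:6}
In Case 6, the lines are induced by an affine equiangular set in $\Lambda'$.
\end{lem}
\begin{proof}
The sets $C_4$ in $F_1,F_2,F_3$ are the three orthonormal frames in $D_4^*$.
Let $y_4$ be the projection of $y$ to $\R D_4$.
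We have $F_i\le12$ by Lemma~\ref{lem:fold}, and $F_i\le10$ by Lemma~\ref{lem:small} if $y$ is nonzero on $F_i$.

Suppose $y_1=y_2=y_3=0$.
Since $F_1+F_2+F_3\ge21$, the vector $y_4$ is orthogonal to at least six of the twelve axes, and so it is a multiple of a root.
The roots of $D_4$ orthogonal to it are $\pm\rho_1,\pm\rho_2,\pm\rho_3$, and the axes orthogonal to it in the three frames are $(\pm\rho_a\pm\rho_b)/2$ for the three pairs $\{a,b\}$.
Hence $\{w+r/2:w\in X\}\subset\Lambda'$.

Suppose that only $y_1$ among $y_1,y_2,y_3$ is nonzero.
Then $L\le24$, so $y_4=0$ and $L\ge23$.
Thus $y_1$ has four zeros, it vanishes on only four pairs in $J_{6,3}$, and the total is at most $24+8+12+12$.
Suppose that only $y_1,y_2$ are nonzero.
Then $L\le26$, so $y_4=0$ and $L\ge25$.
Thus $y_1$ has type $(5,1)$ and $F_1=0$, which is impossible.

So all three are nonzero.
Then $L\le28$ by Lemma~\ref{lem:small}, whence $L\ge27$ and, say, $F_1=F_2=10$.
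We claim that $y_1$ has type $(3,3)$.
Identify $J_{6,3}$ with triples, forming ten pairs $\pm s$.
Two triples on one axis have equal values, and they are complementary or meet in one point.

If an axis carries four triples, then $y_1=(a,a,b,b,c,c)$.
The other six pairs have absolute values $|a-b|,|b-c|,|a-c|$, twice each, and must supply six members on three axes.
If $a,b,c$ are distinct, the two pairs of largest value need an axis each, and the last axis carries at most two members.
If $a=b$, each of the four pairs of nonzero value needs an axis of its own, and there are at most $2+2+1$ members.
So no axis carries four triples, and the axes carry $3,3,3,1$ or $3,3,2,2$ members.

Scale $y_1$ to have norm $1$. Then $\sum y(s)^2=3$, summed over the ten pairs.
Three triples on one axis add up to some $s'\in J_{6,3}$.
They contribute $y(s')^2/3\le1/2$, with equality only for type $(3,3)$.
In the first distribution, the remaining pair contributes at most $3/2$.
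In the second, the remaining four pairs contribute $y(v)^2+y(v')^2$.
Here each of $v,v'$ is $(s+s')/\sqrt2$ for two non-antipodal triples on one axis or, if that axis carries an antipodal pair, an unused $s$.
The Gram matrix of $v,v'$ has eigenvalues at most $2$, so this contribution is at most $2$.
In both cases equality is forced, which proves the claim.

Thus $y_1$ and $y_2$ have type $(3,3)$.
Each nonzero entry of $y_3$ accounts for at most $3$ members of $L$, and $t$ zero entries account for at most $\min\{6t,18\}$.
So $L\ge27$ requires $y_1,y_2$ to be opposite and $y_3$ to have exactly three nonzero entries, all of the same absolute value.
These cannot have sum $0$.
\end{proof}

\begin{lem}
Case 7 does not occur.
\end{lem}
\begin{proof}
We have $P_i\le15$, $Q\le24$ and $R\le10$.
Suppose $y_3\ne0$.
If two colours of $P_3$ are perfect matchings, they form a hexagon, $y_3$ has type $(3,3)$, and $P_3\le12$.
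So $P_3\le13$ in any case, and $P_3\le12$ for type $(5,1)$, where no colour is perfect.
If $y_2=0$ then $P_3\le10$, and if $y_2\ne0$ then $R\le9$ by Lemma~\ref{lem:small}.
Hence $P_3+R\le22$, and $P_3+R\le21$ for type $(5,1)$.
If $y_4\ne0$, the total is at most $22+13+21$ by Lemma~\ref{lem:rect}.
If $y_4=0$, it is at most $21+15+20$ for type $(5,1)$, and $22+15+16$ otherwise.

By symmetry, $y_3=y_4=0$.
If $y_1=0$ and $y_2$ has $t\le4$ zeros, then $P_i\le3t$, and $R\le6$ when $t=4$, so the total is at most $54$.
Thus $y_1=(c,c,t_1,\dots,t_4)\ne0$, where $r_3=e_1-e_2$.
Members of $Q$ require $c+t_k=0$, which holds for at most three $k$.
Hence $17\le Q\le18$ and $P_3+P_4\ge29$.
It follows that $(t_1,\dots,t_4)=(-c,-c,-c,c)$ and $y_2=\pm c(1,1,1,1,1,-5)$ up to order.
Then $y$ takes only the values $\pm c\pm3c$ on $R$, so $R=0$ and the total is at most $48$.
\end{proof}

\begin{lem}
Case 8 does not occur.
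\end{lem}
\begin{proof}
The blocks correspond to the edges of $K_4$.
There are three summands $\Delta_2$, each shared by two opposite edges, and the blocks at a vertex use the three frames of its component.
By Lemma~\ref{lem:pair}, $y$ vanishes on at least three blocks.
If these cover all four vertices, then $y$ is nonzero only on the summands $\Delta_2$, and two blocks are empty.
So they form a triangle, $y$ lies in the fourth component, and each block at that vertex has $9$ members.
Then $y$ is orthogonal to three axes of every frame, whence $y=0$.
\end{proof}

\begin{lem}
Case 9 does not occur.
\end{lem}
\begin{proof}
Let $W_0,\dots,W_4$ be the spans of $\pi(\Delta_3^0),\pi(\Delta_5^1),\dots,\pi(\Delta_5^4)$.
A vector of $Y$ orthogonal to all of them takes constant values $a\pm3b$ on the $P_i$ and $a\pm b$ on the $Q_i$.
If it is nonzero, then all $P_i$ or all $Q_i$ are empty.
Hence the $W_i$ span the plane $Y$.

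A colour of $P_i$ with two edges gives a relation $(1,1,-1,-1,0)$, up to order, on $y_{i+1}$.
Two such relations have inner product $0$ or $\pm1$, so any four are independent.
Thus, if $W_{i+1}\ne0$, then $P_i\le8$.
Equality implies that $\dim W_{i+1}=1$ and that all colours occur, whence $W_i\subset W_{i+1}$.
Also $P_i\le8$ if $W_i\ne0=W_{i+1}$, and $P_i\le6$ if $W_i=0\ne W_{i+1}$.
By~\eqref{eq:rule} and Lemma~\ref{lem:rect}, $Q_i\le15,12,13$ when none, one or both of $W_i,W_{i+2}$ are nonzero.

Let $t$ of $W_1,\dots,W_4$ be nonzero.
If $t=0$, then $W_0=Y$ and $Q_i\le5$, so the total is at most $50$.
If $t=1$, the total is at most $34+12+10$ when $W_0\ne0$.
When $W_0=0$, a generic $y$ has multiplicities at most $3$ on the nonzero component, and the total is at most $32+9+15$.
If $t=2$, the total is at most $28+28$ or $32+24$, and if $t=3$ it is at most $30+25$.
If $t=4$, then three of the $P_i$ equal $8$, so $W_1=\dots=W_4$ is a line.
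Some $Q_i$ exceeds $10$ and uses all of $\Delta_3^0$, so this line contains $W_0$ as well, a contradiction.
\end{proof}

\section{The Niemeier lattice with root system $A_3^8$}\label{sec:A3}
In this section, we exclude Cases 10 and 11.
On a component $A_3$, a function $y$ vanishes on an axis of $C_3=J_{4,2}$ if and only if its list is $(u,-u,v,-v)$ up to order.
So a nonzero list vanishes on two axes if it has type $(2,2)$, on one axis if it is a multiple of a root, and on none if it has type $(3,1)$ or exactly one zero.
The signs in the descriptions below are forced by the integrality of $M$.

In Case 10, the six components not containing any $r_i$ are labelled by the edges of $K_4$.
The blocks are
\[L_v=f+\sum_{j\ne v}\Delta_4^{vj}\quad(v=1,\dots,4),\qquad F_{ij}=F_{kl}=\{\pm\e\}+C_3^{ij}+C_3^{kl},\]
where $\{i,j,k,l\}=\{1,2,3,4\}$, $\Delta_4^{jv}=-\Delta_4^{vj}$, and $f$ has norm $1/4$.
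By Lemma~\ref{lem:small}, $L_v\le16,12,10$ when its rank is $0,1,2$.
By~\eqref{eq:rule}, we have the following.
\begin{itemize}
\item If $y$ is nonzero on exactly one component of $L_v$, then $L_v$ is at most four times the multiplicity of $-y(f)$ in that list.
\item If $y$ is nonzero on exactly two components of $L_v$, then $L_v\le10$.
Equality needs $y(f)=0$ and opposite lists of type $(3,1)$.
If $y(f)=0$, then $L_v\le6$ unless the lists are opposite and of type $(3,1)$ or $(2,2)$.
\end{itemize}

\begin{lem}
Case 10 does not occur.
\end{lem}
\begin{proof}
\emph{Step 1.} Suppose that $y\ne0$ vanishes on $L_1$, and consider $y_{23},y_{24},y_{34}$.

If all three vanish, the blocks $F$ are empty.
A second vector of $Y$ is nonzero on two blocks $L_v$, so the total is at most $56$.

Suppose that only $y_{34}$ is nonzero, with $t$ zeros.
If $y(\e)\ne0$, the total is at most $32+16+6$.
If $y(\e)=0$, it is at most $32+0+22$ for $t=0$, and $32+8+16$ for $t=1$.
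So $y$ is a multiple of a root.

Suppose that only $y_{23},y_{24}$ are nonzero.
If neither is a multiple of a root, the total is at most $16+10+4+4+20$.
Otherwise $L_2\le6$ and the blocks $F$ have sum at most $18$, so the total is at most $16+6+8+8+18$.

If all three are nonzero, then $L_2+L_3+L_4\ge23$, so two of these exceed $6$.
The three lists then agree up to sign and order, and have type $(3,1)$ or $(2,2)$.
Some $F$ is nonempty, which leaves finitely many values for $y(\e)$.

Thus $y$ lies on one of finitely many lines.
Hence no $L_v$ has rank $0$, and $L_v\le12$ for all $v$.
This excludes type $(2,2)$, where the total is at most $12+24+18$.

\emph{Step 2.} Suppose that $y$ is a root in the component $34$.
Then $L_3,L_4\le8$ and $F_{12}\le4$, so we may assume $F_{13}\ge7$.
Thus $\pi$ vanishes on the components $13$ and $24$.
If it is nonzero on $23$ or $14$, then $F_{14}\le6$ and one of $L_3,L_4$ is at most $6$, so the total is at most $24+14+18$.
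Otherwise the members of $L_1$ and $L_2$ use positions of the component $12$ where $\pi$ has the values $-\pi(f)$ and $\pi(f)$, respectively.
Then $L_1+L_2\le16$, and the total is at most $52$.

\emph{Step 3.} Suppose that $y_{23},y_{24},y_{34}$ have type $(3,1)$.
For $v=2,3,4$, put $d_v=16-L_v-F_{1v}\ge0$.
Then $(12-L_1)+d_2+d_3+d_4=3$.
Let $ij$ be the edge opposite to $1v$.
Only three vectors of $C_3^{ij}$ can occur in $F_{1v}$, so $F_{1v}-3$ is at most the number of axes of $C_3^{1v}$ on which $\pi$ vanishes.
Hence $F_{1v}\le5$ if $\pi$ is nonzero on $1v$.
In case of equality, $\pi$ has type $(2,2)$ on $1v$, and it takes exactly two values on the three positions where $y_{ij}$ has its repeated entry.
If $\pi$ vanishes on $1v$ and $\pi(f)\ne0$, then $L_v\le9$.
So $d_v\ge1$ unless $\pi$ vanishes on both $f$ and $1v$.

If $\pi(f)=0$ and $\pi$ vanishes on one or two components of $L_1$, then $L_1\le10$ or $L_1\le8$, and the sum above exceeds $3$.
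Therefore $L_1=12$ and all $d_v=1$.
The nonzero components of $L_1$ have type $(2,2)$, and $L_1=12$ forces all three to be nonzero.
So $F_{1v}=5$ and $L_v=10$ for $v=2,3,4$.
Then $L_2$ uses all nine pairs of positions of the repeated entries in $23$ and $24$.
On these pairs $\pi$ has at least three different sums, whereas it takes only two values on $12$.
This is a contradiction.

\emph{Step 4.} Now every $L_v$ has rank $2$, so $L_v\le10$.
If some $F$ has rank $0$, then all $L_v\le9$, so a second $F$ has rank $0$.
Then all $L_v\le8$, and the total is at most $56$.
Hence we may assume $F_{12}=F_{13}=6$ and $F_{14}\ge5$; moreover all $L_v\ge9$, and three of them equal $10$.

Let $y\ne0$ vanish on $F_{12}$.
If $y(f)\ne0$, then $y$ is nonzero on exactly one component of each $L_v$ with $10$ members.
So there is an edge at both ends of which $y$ has a list with repeated entry $-y(f)$, contrary to $\Delta_4^{jv}=-\Delta_4^{vj}$.
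Hence $y(f)=0$, and $y$ has two opposite lists of type $(3,1)$ at every vertex.
After scaling, the repeated entries form a unit flow around the cycle $1324$.
Likewise, a vector $y'$ vanishing on $F_{13}$ gives a unit flow around the cycle $1234$.
On $14$ and on $23$, the exceptional positions of $y$ and $y'$ coincide, being the unique position used only once in a block $L_v$ with $10$ members.
The two flows agree on one of these edges and are opposite on the other.
So $y+y'$ vanishes on $\e$ and on one component of $F_{14}$, and has type $(3,1)$ on the other.
Then $F_{14}=0$, a contradiction.
\end{proof}

In Case 11, the five components not containing any $r_i$ are labelled $0,\dots,4$.
For $\{j,k,l,m\}=\{1,2,3,4\}$, the blocks are
\begin{gather*}
P_j=g_j+\Delta_4^0+C_3^j,\qquad Q_{jk}=c_{jk}+\{\pm\e_{jk}\}+\Delta_4^j-\Delta_4^k,\\
R=C_3^0+\{\pm\e_{12}\pm\e_{13}\pm\e_{14}\}.
\end{gather*}
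Here $\e_{jk}=\e_{lm}$, the $g_j$ are the vertices of a regular tetrahedron centred at $0$, $c_{jk}=\pm(g_l-g_m)/2$, and $\sum_{k\ne j}c_{jk}=0$.

\begin{lem}\label{lem:11}
In Case 11, let $\kappa$ denote the rank of the block in question.
Then $P_j\le\min\{6,7-\kappa\}$, $R\le6-\kappa$ and $Q_{jk}\le8$, and $Q_{jk}\le8-\kappa$ if $\kappa\ge2$.
Moreover, the following hold for $y\in Y$.
\begin{enumerate}
\item If $y_k=0\ne y_j$, then $Q_{jk}\le6$ if $y_j$ has type $(3,1)$, and $Q_{jk}\le4$ otherwise.
\item If $y_0=0\ne y_j$, then $P_j\le4,3,2$ when $y_j$ has type $(2,2)$, type $(3,1)$, or neither.
\item If $y_j$ has type $(3,1)$, then each colour of $P_j$ is used at most once. If $y_0$ has type $(3,1)$, then $R\le4$.
\end{enumerate}
\end{lem}
\begin{proof}
The blocks $P_j,Q_{jk},R$ span dimensions $7,8,6$.
A linear relation among members of $P_j$ has coefficient sum $0$ on each colour, and colours used twice occupy distinct axes, so the members are independent.
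The members of $Q_{jk}$ form two matchings, and a relation among them alternates along cycles.
The $\e_{jk}$-coordinate rules out a single cycle, so there is at most one relation, and it involves eight members.
We have $R\le6$ by Lemma~\ref{lem:fold}.
If $R=6$, there is an antipodal pair, and with any third member the product of the three inner products is positive, so there is no simplex.
The rest follows from~\eqref{eq:rule} and Lemma~\ref{lem:fold}.
\end{proof}

\begin{lem}\label{lem:rigid}
In Case 11, a vector $y\in Y$ with $y_1=y_2=y_3=0$ is a multiple of a root in the component $0$ or $4$.
\end{lem}
\begin{proof}
Let $y\ne0$ and $\gamma_j=y(g_j)$, and let $y_0,y_4$ have $n_0,n_4$ zeros.
Call $k\in\{1,2,3\}$ \emph{flat} if $y(\e_{4k})=0$ and $\gamma_k=\gamma_4$.
If $k$ is not flat, then $Q_{4k}+Q_{lm}\le8$: either both are at most $4$, or $Q_{lm}=0$.

Suppose that all three indices are flat.
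Then all $\gamma_j=0$, $\sum Q\le24+6n_4$, and $P_j\le2n_0$ whenever $y_j=0$.
Suppose that exactly one of $y_0,y_4$ is nonzero.
If it has no zeros, the total is at most $54$.
If it has exactly one zero, then $R=0$ or $P_4=0$, and the total is at most $56$.
So it is a multiple of a root.
If both are nonzero, the total is at most $36+6n_0+6n_4$, so $n_0=n_4=2$.
But then $P_4,R\le4$, and the total is at most $56$.

Suppose that some index is not flat.
We claim that $\sum Q\le32$.
This is clear unless two indices, say $1$ and $2$, are flat, in which case $y(c_{43})=0$ and $y(c_{41})=-y(c_{42})$.
If this value is nonzero, then $Q_{41}+Q_{42}\le8$.
If it is zero, then $Q_{12}=0$, $Q_{43}\le4-n_4$ and $Q_{41},Q_{42}\le2n_4$.
This proves the claim, and so $\sum P+R\ge25$ and $P_1+P_2+P_3\ge13$.

If $y_0\ne0$, it follows that $y_0$ has type $(3,1)$, so $R\le4$ and $P_1+P_2+P_3\ge15$.
Then $\gamma_1=\gamma_2=\gamma_3\ne0$, and no index is flat.
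If $y_0=0$, then all $\gamma_j=0$, and $R>0$ shows that $y(\e_{4k})\ne0$ for two indices $k$, for which $Q_{lm}=0$.
In both cases $\sum Q\le24$, and the total is at most $54$.
\end{proof}

\begin{lem}
Case 11 does not occur.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rigid}, the vectors of $Y$ vanishing on three given components among $1,\dots,4$ form a space of dimension at most $1$.

Suppose that $Y$ contains a root of the component $4$.
Then $Q_{4k}\le4$ and $P_4\le2$, so $Q_{12}+Q_{13}+Q_{23}+P_1+P_2+P_3\ge37$, and we may assume $Q_{12}\ge7$.
So some $y$ has $y_1=y_2=0\ne y_3$.
By Lemma~\ref{lem:11}, the sum is then at most $20+16$ or $16+18$, a contradiction.

Suppose that $Y$ contains a root of the component $0$.
Then each $P_j$ uses two colours and $R\le4$, so $\sum Q\ge37$, and we may assume $Q_{12}\ge7$.
So some $y$ has $y_1=y_2=0$ and $y_3,y_4\ne0$.
By Lemma~\ref{lem:11}, both have type $(3,1)$, and the total is at most $40+12+4$.

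Let $W_j$ be the span of the image of the component $j$ under $\pi$.
We have shown that any three of $W_1,\dots,W_4$ span $Y$.
Let $d=\dim W_0$, and let $t$ of these four spaces lie in $W_0$.
If $d=3$, then $\sum P+R\le19$.
If $d\le2$, then $t\le2$, and $P_j\le4$ for $W_j\not\subset W_0$.
If moreover $t>d$, then at least $t$ of the $W_j$ have dimension at least $2$ modulo $W_0$, and these have $P_j\le2$.
In all cases $\sum P+R\le23$, so $\sum Q\ge34$.

If $Q_{12}\ge7$, then $W_3,W_4$ have dimension at least $2$ modulo $W_1+W_2$, and $\sum Q\le8+16+8$.
So all $Q_{jk}\le6$.
Suppose $\dim W_1\ge2$.
We may assume $W_1+W_2=W_1+W_3=Y$, so that $Q_{12}=Q_{13}=5$ and the other four equal $6$.
Then $W_2+W_3$ and $W_2+W_4$ are proper subspaces, whence $\dim W_2\le1$ and $Q_{12}\le4$, a contradiction.
So $W_1,\dots,W_4$ are distinct lines.
By Lemma~\ref{lem:11}, $\sum Q\ge34$ forces $\pi$ to have type $(3,1)$ on all four.
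Then $\sum P+R\le12+t+6-d\le19$, and the total is at most $55$.
\end{proof}

\section{The Niemeier lattice with root system $A_2^{12}$}\label{sec:A2}
In this section, we exclude Case 12.
The nine components not containing any $r_i$ are the points of the affine plane of order $3$.
Each line $\ell$ gives the block $c_\ell+\sum_{p\in\ell}\Delta_3^p$, with $m_\ell$ members.
The vector $c_\ell$ depends only on the direction of $\ell$, and the four vectors so obtained have sum $0$.

By Lemma~\ref{lem:small}, $m_\ell\le9,7,6,4$ when the rank is $0,1,2,3$.
A simplex in a block consists, after relabelling, of the six permutations of three symbols.
Hence a line of rank $2$ with $m_\ell=6$ has $\pi(c_\ell)=0$, and $\pi(\Delta_3^p)$ is the same triangle for its three points.
We call such a line \emph{uniform}.

A list $y_p$ has type $\tO$ if it is zero, type $\tT$ or $\tT_\phi$ if it is $(\phi,\phi,-2\phi)$ up to order with $\phi\ne0$, and type $\tD$ if its entries are distinct.
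Put $\gamma=y(c_\ell)$.
If one point of $\ell$ has type $\tO$, then~\eqref{eq:rule} bounds $m_\ell$ in terms of the other two:
\begin{equation}\label{eq:table}
\begin{array}{ll}
\tO,\tO: & 9\text{ if }\gamma=0,\quad 0\text{ otherwise};\\
\tO,\tT_\phi: & 6\text{ if }\gamma=-\phi,\quad 3\text{ if }\gamma=2\phi,\quad 0\text{ otherwise};\\
\tO,\tD: & 3\text{ if $-\gamma$ is an entry},\quad 0\text{ otherwise};\\
\tT_\phi,\tT_\psi: & 5\text{ if }\phi+\psi=\gamma=0,\quad 4\text{ if }\phi+\psi=-\gamma\ne0\text{ or }\phi=\psi=\gamma,\quad 2\text{ otherwise};\\
\tT,\tD\text{ or }\tD,\tD: & 2\text{ if $\gamma=0$ and the lists are not opposite},\quad 3\text{ otherwise}.
\end{array}
\end{equation}

\begin{dfn}
A nonzero $y\in Y$ is \emph{special} if it vanishes on the blocks of two intersecting lines, its \emph{base lines}.
Their common point is its \emph{centre}, and the four points off them are its \emph{corners}.
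The other ten lines are four \emph{sides} parallel to the base lines, two \emph{diagonals} through the centre, and four \emph{tangents} with one corner each.
We call $y$ a \emph{cross} if the corners have type $\tT$, adjacent corners have opposite lists, and $\gamma=-\phi$ on each tangent.
We call $y$ a \emph{point vector} if it lies in one component.
\end{dfn}

For a cross, the sides, tangents and diagonals have at most $5$, $6$ and $4$ members, and $\phi=\psi=\gamma$ on the diagonals.
For a point vector at $p$, the lines through $p$ use only one vector of $\Delta_3^p$, so they have at most $3$ members each.

\begin{lem}\label{lem:special}
Every special vector is a cross or a point vector.
\end{lem}
\begin{proof}
The four values of $\gamma$ are $0,0,g,-g$.
Let $y$ be nonzero at $s$ corners, and let $u$ of its nonzero lists be multiples of roots.

Suppose $s\le3$.
If $g\ne0$, then by~\eqref{eq:table} the two directions of the base lines have at most $54,42,38,34$ members for $s=0,1,2,3$, and the other two have at most $0,6,16,22$.
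So $g=0$.
If $s=3$, the total is at most $54$.
If $s=2$ and $\ell$ joins the two points, the total is at most $45+9u+m_\ell$, which forces $u=2$.
If $s=1$, we have a point vector.

Suppose $s=4$.
If at most two corners have type $\tT$, the total is at most $18+12+18+7$.
Otherwise, consider the eight equations which define a cross, one for each side and tangent.
They are the edges of a wheel whose rim consists of the corners and whose hub is $g$.
The ten lines other than the base lines have at most $52$ members, and each failing equation lowers this bound by at least $3$.
So at most four equations fail.
If $y$ is not a cross, there are two possibilities.
In the first, all corners have type $\tT$, four equations fail, and the other four leave at most two parameters.
In the second, exactly the three equations at one corner fail.
If $\gamma=g$ on its tangent, the four lines through this corner have at most $8a+4b$ members, where $a,b$ are the multiplicities of $-g,2g$ in its list.
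This number is at most $8$ and must be at least $7$, which again leaves at most two parameters.
In both cases the ten lines have at most $40$ members.

Thus the special vectors lie in finitely many subspaces of dimension at most $2$.
Hence no two intersecting lines both have rank $0$.
The base lines therefore have at most $16$ members, and the two possibilities just described cannot occur.

It remains to exclude $s=u=2$.
The five lines missing both points have at least $36$ members, so one of them has rank $0$.
Every line meeting it has at most $6$ members by~\eqref{eq:table}.
So the two lines parallel to $\ell$ have rank $0$, and the other three, which pass through the third point of $\ell$, have $6$ members each.
For a generic vector of $Y$, the values of $\gamma$ are then $0,-\phi,-\phi,-\phi$ with $\phi\ne0$, which is impossible.
\end{proof}

Given a line $\ell_0$, let $\ell_1=\{p_1,p_2,p_3\}$ and $\ell_2=\{q_1,q_2,q_3\}$ be its parallels, and call the nine lines $p_iq_j$ \emph{transversals}.
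Suppose that $y$ vanishes on the block of $\ell_0$ and has types $\tT_{\phi_i}$ at $p_i$ and $\tT_{\psi_j}$ at $q_j$, where for the moment $\tT_0=\tO$ is allowed.
The quantity $\phi_i+\psi_j+\gamma$ has the same sum over the three transversals through each point of $\ell_0$.
So if it vanishes on eight transversals, it vanishes on all nine.
Summing over rows and columns, we obtain:
\begin{equation}\label{eq:eight}
\text{if $\phi_i+\psi_j+\gamma=0$ on eight transversals, then all $\gamma=0$ and $\phi_i=-\psi_j$ for all $i,j$.}
\end{equation}

\begin{lem}\label{lem:rank2}
Every line has rank at least $2$.
\end{lem}
\begin{proof}
Suppose that $\ell_0$ has the least rank, and that this is at most $1$.
There is a plane $Y_0\subset Y$ which vanishes on the block of $\ell_0$ and whose generic vector $y$ is not special.
For rank $0$ this follows from Lemma~\ref{lem:special}.
For rank $1$, the only alternative is that $Y_0$ is a component, in which case four lines are empty and the total is at most $8\cdot7$.
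Types refer to $y$.
A transversal of type $\tO,\tO$ is empty, since $y$ is not special.
If a transversal is not a base line of a vector of $Y_0$, then by~\eqref{eq:table} it has at most $4$ members, and $4$ only for type $\tT_\phi,\tT_\psi$ with $\phi+\psi+\gamma=0$.

\emph{Suppose that $Y_0$ has no special vector.}
Let $t$ transversals have type $\tT,\tT$.
The total is at most $54$ if $t=0$, and at most $23+27+t$ otherwise.
So $t=9$, and eight transversals have $4$ members.
By~\eqref{eq:eight}, $\dim Y_0\le1$, a contradiction.

\emph{Suppose that $Y_0$ has a point vector}, say at $q_3$.
Then $m_{\ell_2}\le3$, and $p_iq_3$ has at most $3,2,1$ members when $p_i$ has type $\tO,\tT,\tD$.
Let $\sigma_i$ be the number of members on the transversals through $p_i$.
Then $\sigma:=m_{\ell_1}+\sigma_1+\sigma_2+\sigma_3\ge45$.

If $q_1$ has type $\tO$, then $\sigma_i\le9,14,7$ for the three types of $p_i$.
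So all $p_i$ have type $\tT$, and $\sum\sigma_i\ge38$.
If $q_2$ has type $\tO$ as well, then $\sigma_i>11$ requires equal nonzero values of $\gamma$ on $p_iq_1$ and $p_iq_2$.
If not, then $\sigma_i\le13$, and equality requires $\gamma$ to be zero on $p_iq_2$ and nonzero on $p_iq_1$.
Either condition holds for at most one $i$, so $\sum\sigma_i\le37$.

Hence neither $q_1$ nor $q_2$ has type $\tO$, and $\sigma_i\le15,12,7$.
If none, one or two of the $p_i$ have type $\tO$, then $\sigma\le43,44,42$.
If all three do, then $\sigma\le9+15+15+6$, counting now through $q_1,q_2,q_3$.
Equality requires that $q_1$ and $q_2$ have the same type $\tT_\phi$.
But then $m_{\ell_2}\le2$, and the total is at most $56$.

\emph{So $Y_0$ has special vectors, and they are all crosses.}
The lines $\ell_1,\ell_2$ are sides, so the transversals have at least $38$ members.
If two crosses in $Y_0$ have different centres, each diagonal of one is a side or a tangent of the other.
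So neither condition for $4$ members in~\eqref{eq:table} holds on all of $Y_0$.
These four diagonals thus have at most $3$ members each, and at most $2$ for type $\tT,\tT$.

If no $p_i$ or $q_j$ has type $\tO$, the transversals have at most $5$ members each, and those with $5$ are base lines with $\gamma=0$.
They are parallel, and there are at least two of them.
So the transversals have at most $15+12+8$ members.
Hence some point, say $p_1$, has type $\tO$, and it lies on a base line of every cross in $Y_0$.
If only one transversal is a base line, the transversals have at most $6+3+3+24$ members.
Otherwise they have at most $18+12+8=38$.
Equality forces the other five points to have type $\tT$, and then the four diagonals have at most $8$ members in all.
This is a contradiction.
\end{proof}

\begin{lem}
Case 12 does not occur.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rank2}, we have $m_\ell\le5$ unless $\ell$ is uniform.
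Note that a vector is an ordered sum of two vertices of a given triangle in at most two ways.

Suppose that there is a point vector, at $p$.
The eight lines missing $p$ have at least $45$ members, so five of them are uniform.
They share their triangle and cover at least seven points.
A line through $p$ and two of these points has at most $2$ members.
So the total is at most $48+8$ or $45+9$.
Hence there is no point vector.

If two uniform lines intersect, they are the base lines of a cross.
Its tangents have at most $4$ members each, and the total is at most $12+20+16+8$.
So no two uniform lines intersect.
If two are parallel, some transversal has $5$ members and thus rank $2$.
Then a special vector vanishes on three lines, which is impossible for a cross.
So the number $k$ of uniform lines is at most $1$.
Call $\ell$ \emph{good} if $m_\ell\ge5$.
Then
\begin{equation}\label{eq:def}
\sum_{\ell\text{ not good}}(5-m_\ell)=3+k\le4.
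\end{equation}

Let $\ell_0$ be good, and let $y\ne0$ vanish on its block.
We claim that $y$ is a cross.
By~\eqref{eq:table} and~\eqref{eq:def}, no line is empty and no point has type $\tD$.
Consider the values of $\gamma$ on the three directions of transversals.

If all three are zero, then~\eqref{eq:eight} applies.
So $y$ has norm $36\phi_1^2$, contrary to~\eqref{eq:unit}.

If none is zero, we may assume that all $p_i$ have type $\tT$.
By~\eqref{eq:def}, at most one $q_j$ has type $\tT$, and since $\ell_2$ is nonempty, none has.
Then each $p_i$ lies on a line with at most $3$ members, contrary to~\eqref{eq:def}.

So exactly one is zero.
The six transversals with $\gamma\ne0$ cannot all have type $\tT,\tT$, so some point off $\ell_0$ has type $\tO$.
The transversal through it with $\gamma=0$ is nonempty, so it has type $\tO,\tO$.
Thus $y$ is special, and the claim follows.

Hence each of the at least eight good lines is a base line of a cross.
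By Lemma~\ref{lem:rank2}, a cross is determined up to a scalar by either base line, and hence by its two diagonals, which are not good.
If $k=0$, there are therefore at most three crosses.
If $k=1$, every cross has a base line in the direction of the uniform line, so again there are at most three.
They have at most six base lines, a contradiction.
\end{proof}

\section{The Niemeier lattice with root system $A_1^{24}$}\label{sec:A1}
In this section, we exclude Case 13.
The $21$ remaining roots $\rho_p$ are labelled by the points of the projective plane of order $4$.
Each line $\ell$ gives the block $\{\frac12\sum_{p\in\ell}\pm\rho_p\}$, with $5-\delta_\ell$ members, and $\sum\delta_\ell=48$.

Put $a_p=\pi(\rho_p)$.
If a block is nonempty, we may choose signs so that one member has no minus sign and the others have minus signs on pairwise intersecting $2$-subsets.
Thus, up to signs and order, the vectors $a_p$ on $\ell$ have the form
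\begin{equation}\label{eq:pattern}
\begin{gathered}
(b,b,c,d,c+d)\ \text{ if }\delta_\ell\le3,\qquad(d,d,d,c,c+d)\ \text{ if }\delta_\ell\le2,\\
(0,0,0,c,c)\ \text{ or }\ (d,d,d,d,2d)\ \text{ if }\delta_\ell\le1.
\end{gathered}
\end{equation}
If $j=j_\ell$ of these vectors are nonzero and they span dimension $\kappa=\kappa_\ell$, we obtain the following lower bounds for $\delta_\ell$.
They remain valid after any linear map is applied to the $a_p$.
\begin{equation}\label{eq:delta}
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
\kappa=1&5&1&3&2&1\\
\kappa=2&&5&3&3&2\\
\kappa=3&&&5&4&3
\end{array}
\end{equation}
If $s$ of the $a_p$ are nonzero, then $\sum j_\ell=5s$ and $\sum j_\ell^2=s^2+4s$.

\begin{dfn}
Given finitely many nonzero vectors, choose the largest subspace which maximizes the number of vectors it contains per dimension.
Record this ratio once for each dimension of the subspace, and continue with the images of the other vectors in the quotient.
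The resulting numbers $\sigma_1\ge\sigma_2\ge\cdots$ are the \emph{slopes}.
Their sum is the number of vectors.
\end{dfn}

The next lemma is in the spirit of the rank bounds for design matrices in~\cite{DSW}.
The rescaling in its proof is due to Barthe~\cite{B}.

\begin{lem}\label{lem:slope}
For any family of real vectors indexed by the $21$ points, of which $s$ are nonzero, we have
$\sum_{j_\ell>0}j_\ell^2/\kappa_\ell\le4s+\sum\sigma_i^2$.
If the family spans a plane, then $\sum_{\kappa_\ell=1}j_\ell^2\le4s+(\sigma_1-\sigma_2)^2$.
\end{lem}
\begin{proof}
Let $\mu_p$ be the reciprocal of the slope at the step where $a_p$ is used.
By Edmonds' description of the base polytope~\cite{E}, applied at each step, $(\mu_p)$ is a convex combination of indicator vectors of bases.
By the Cauchy--Binet formula, the function $\log\det(\sum e^{x_p}a_pa_p^\top)-\sum\mu_px_p$ is therefore bounded below, so its gradient takes arbitrarily small values.
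Hence we may rescale the $a_p$ so that the numbers $\lambda_p=a_p^\top A^{-1}a_p$, where $A=\sum a_pa_p^\top$, are arbitrarily close to $\mu_p$.

Define $A_\ell$ and $\lambda_{p,\ell}$ in the same way within the span of the vectors on $\ell$.
Then $1/\lambda_{p,\ell}$ is the largest $c$ such that $A_\ell-ca_pa_p^\top$ is positive semidefinite, and similarly for $1/\lambda_p$.
Since $\sum_{\ell\ni p}A_\ell=A+4a_pa_p^\top$, we get $\sum_{\ell\ni p}1/\lambda_{p,\ell}\le4+1/\lambda_p$.
Since $\sum_{p\in\ell}\lambda_{p,\ell}=\kappa_\ell$, we get $\sum_{p\in\ell}1/\lambda_{p,\ell}\ge j_\ell^2/\kappa_\ell$.
As $\sum1/\mu_p=\sum\sigma_i^2$, the first assertion follows.
The second follows from the first and $\sum j_\ell^2=s^2+4s$.
\end{proof}

Below, $[\kappa=1]$ is $1$ if $\kappa=1$ and $0$ otherwise.
The \emph{support} of $y$ is the set of points $p$ with $y(\rho_p)\ne0$.

\begin{lem}\label{lem:nopoint}
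No $\rho_p$ lies in $Y$.
\end{lem}
\begin{proof}
Suppose $\rho_o\in Y$.
The five lines through $o$ are empty, so $\sum\delta_\ell=23$ over the other sixteen lines.
Sums in this proof run over these.
Replace $Y$ by its plane orthogonal to $\rho_o$.

We claim that every nonzero $y$ in this plane has support of size at least $5$.
For sizes $2,3,4$, table~\eqref{eq:delta} gives $\sum\delta_\ell\ge26$.
For size $1$, twelve lines remain, with $\sum\delta_\ell=3$, and there is a nonzero $y'$ vanishing at this point as well.
A point of the support of $y'$ lies on at least three of the twelve lines, which must have $\delta_\ell=1$.
So they contain further points of the support, and these lie on further lines with $\delta_\ell>0$.
This proves the claim.

Suppose $s\ge12$.
We have $\sum(2-\delta_\ell)=9$.
If a line with $\delta_\ell\le1$ has the form $(d,d,d,d,2d)$ with $d\ne0$, then all lines with $\delta_\ell\le1$ span $\R d$, and there are at least nine of them.
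They miss the support of a vector $y\perp d$, but five points meet at least ten of the sixteen lines.
Hence $2-\delta_\ell\le\frac13\binom{5-j_\ell}2$ for all $\ell$.
There are at most eight points $p\ne o$ with $a_p=0$, and at most $25$ pairs of them lie on the sixteen lines.
This gives $9\le25/3$, which is false.

So $6\le s\le11$.
By the claim, $\sigma_1=\sigma_2$ unless $(\sigma_1,\sigma_2)=(6,5)$.
For $3/10\le t\le3/2$, table~\eqref{eq:delta} gives
\[\delta+\tfrac{1+2t}4\,j^2[\kappa=1]\ge j+tj(3-j).\]
Over the sixteen lines, $\sum j=4s$ and $\sum j^2\le4s+4s^2/5$.
By Lemma~\ref{lem:slope},
\[23\ge3s+ts\bigl(6-\tfrac45s\bigr)-\tfrac{1+2t}4(\sigma_1-\sigma_2)^2.\]
This fails for $s=6,7$ with $t=3/2$, and for $8\le s\le11$ with $t=3/10$.
\end{proof}

\begin{lem}\label{lem:six}
Every nonzero $y\in Y$ has support of size at least $6$.
\end{lem}
\begin{proof}
Suppose that the support has at most five points.
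If three of them are collinear, then~\eqref{eq:delta} gives $\sum\delta_\ell\ge50$.
So the support is an arc, and its tangent lines are empty.
If it has at most three points, the lines through one of them have at most $8$ members in all.
Otherwise it lies in a hyperoval, and the lines through another point of the hyperoval have at most $5$ members in all.
By Lemma~\ref{lem:small}, some $\rho_p$ lies in $Y$, contrary to Lemma~\ref{lem:nopoint}.
\end{proof}

\begin{lem}
Case 13 does not occur.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:six}, $s\ge8$, and $\sigma_3\ge6$ if $\sigma_2>\sigma_3$.
So the following three cases cover all possibilities.
We read $j^2/\kappa$ as $0$ when $j=0$.

\emph{Suppose that $\sigma_3\ge6$, or that the slopes are equal and $s\ge13$.}
By~\eqref{eq:delta},
\[25\delta+6j^2/\kappa\ge49+37(j-2)-\tfrac{35}3(j-2)(j-4).\]
Summing and using Lemma~\ref{lem:slope}, we get $6\sum\sigma_i^2\ge161s-1725-\frac{35}3(s-12)(s-14)$.
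The left side equals $2s^2$ if $13\le s\le17$, and is at most $432+6(s-12)^2$ if $18\le s\le21$.
In both ranges the inequality fails; for $s=21$ it would give $918\ge921$.

\emph{Suppose that the slopes are equal and $s\le12$.}
By~\eqref{eq:delta}, $12\delta+15j^2/\kappa\ge j(40-2j)$.
Summing gives $(7s-48)(s-12)\ge0$.
So $s=12$, and every line with $j>0$ has $(j,\kappa,\delta)=(2,1,1)$ or $(4,3,4)$.
Each of the twelve points lies on two lines of the first kind.
These lines thus form cycles, on each of which $\pm a_p$ is constant.
There are at least three cycles, and with exactly three, the shortest would be the support of a vector of $Y$.
So there are four triangles, and a line of the second kind meets each of them once.
Hence, for suitable signs, $Y$ consists of the vectors $\sum t_i\tau_i$ with $\sum t_i=0$, where $\tau_i=\sum\pm\rho_p$ is summed over the $i$th triangle.
The choice $(t_i)=(1,1,-2,0)/6$ gives a vector of norm $1$, contrary to~\eqref{eq:unit}.

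\emph{Suppose that $\sigma_1>\sigma_2=\sigma_3$ and $\sigma_3<6$.}
Then there is a set $D$ of $n=\sigma_1$ points where $a_p$ is a nonzero multiple of a vector $d$.
There are $u=2\sigma_3$ points with $a_p\notin\R d$, and $7\le u\le11$ by Lemma~\ref{lem:six}.
Let $j,\kappa$ now refer to the images modulo $\R d$.
Let a line have $k$ points in $D$ and $i=5-j-k$ points with $a_p=0$, and put $g=k\bigl(\frac i2+\frac{3-j}3\bigr)$.
Applying~\eqref{eq:pattern} and~\eqref{eq:delta} to the $a_p$ and to their images gives the following lower bounds for $\delta-g$, and $\delta-g\ge-4$ if $j=0$.
\[\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
\kappa=1&3/2&1&3&2&1\\
\kappa=2&&10/3&3&3&2
\end{array}\]
Hence, for $0\le t\le3/4$,
\[\delta-g+\bigl(\tfrac5{24}+\tfrac t2\bigr)j^2[\kappa=1]\ge3-\tfrac7{12}(j-3)(j-4)+tj(3-j).\]
Summing and using Lemma~\ref{lem:slope}, we obtain
\[48\ge n\Bigl(\frac{21-u-n}2+\frac{15-u}3\Bigr)-84+\frac{69}4u-\frac7{12}u^2+tu(9-u).\]
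Take $t=3/4$ for $u=7,8$, $t=1/2$ for $u=9$, and $t=0$ for $u=10,11$.
The right side is concave in $n$.
Its minima over $u/2<n\le21-u$ are $148/3$, $53$, $48$, $97/2$, $97/2$ for $u=7,\dots,11$.
So $u=9$, $n=12$, and equality holds on every line, whence $(j,\delta)$ is $(0,1)$, $(2,2)$ or $(3,3)$.
Counting shows that three lines have $j=0$, and $D$ is the union of these three non-concurrent lines.
By~\eqref{eq:pattern}, two points of $D$ on any other line have $a_p=\pm a_q$.
Hence $\pm a_p$ is constant on $D$.
This contradicts~\eqref{eq:pattern} on a line with $j=0$.
\end{proof}

\section{The classification and strong maximality}\label{sec:final}
In this section, we assemble the cases and count the resulting sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cases} and Sections~\ref{sec:large}--\ref{sec:A1}, only Cases 1 and 6 occur.
Lemmas~\ref{lem:1-4} and~\ref{lem:6} then give the first assertion.
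Every affine equiangular set of cardinality $57$ in $\Lambda$ is strongly maximal by~\cite[Theorem~8.4]{LMTY}, and none in $\Lambda'$ is strongly maximal by~\cite{MSY}.
\end{proof}

It is also shown in~\cite{MSY} that the sets from $\Lambda'$ cannot be extended within dimension $18$.
So Theorem~\ref{thm:main} gives a proof of $N(18)=57$ which does not use the computations of~\cite{DLY}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By~\cite[Lemmas~4.5, 5.4, 6.3 and the proof of Corollary~8.2]{LMTY}, the isometry classes from $\Lambda$ correspond to the orbits of $S_{10}\times S_{10}$ on $(S_{10}/H)\times\mathcal L$.
Here $\mathcal L$ is the set of proper edge colourings of $K_{10}$ with ten colours.
One factor $S_{10}$ permutes the vertices, and the other permutes the colours and acts on $S_{10}/H$.
The group $H\cong S_4$ acts on four letters and the six $4$-cycles.
Its nontrivial elements have cycle types $2^41^2$, $3^31$ and $4^21^2$, and they fix $288$, $54$ and $16$ of the $151200$ cosets.

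Writing on the diagonal the colour missing at each vertex identifies $\mathcal L$ with the set of symmetric Latin squares of order $10$.
By~\cite[Table~2]{MW}, $|\mathcal L|=10!\cdot130025295912960$.
For each orbit on $\mathcal L$, apply Burnside's lemma to the action of a stabilizer on $S_{10}/H$.
The terms of the identity elements add up to
\[\frac{151200\,|\mathcal L|}{(10!)^2}=5417720663040.\]
This is the lower bound.
By~\cite[Table~3]{MW}, $252$ orbits on $\mathcal L$ have a stabilizer with a nontrivial element fixing all colours.
For each of them the remaining terms contribute at most $151200$.
For any other orbit they contribute at most $288$, and they contribute nothing unless an element of prime order acts on the colours with cycle type $2^41^2$ or $3^31$.
By the same table, there are at most $1784+9525+242=11551$ such orbits.
Since $252\cdot151200+11551\cdot288=41429088$, the upper bound follows.

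By~\cite{MSY}, a set from $\Lambda'$ consists of a Latin square of order $6$ in the block $L$ of Case 6, and seven members of each $F_i$ on two axes.
For these seven, we choose the axis carrying four triples in $2$ ways, the four triples in $30$ ways, and the other three in $16$ ways.
There are $22$ isotopy classes of Latin squares of order $6$~\cite{CD}.
So there are at most $22\cdot960^3<2\cdot10^{10}$ such sets up to isometry.
\end{proof}

\end{document}
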